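\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\def\Dim{\noindent\emph{Proof: }}
\def\cvd{\nopagebreak\par\rightline{$_\blacksquare$}}
\def\E#1#2{\left\langle #1,#2 \right\rangle}
\def\HH{\mathbb H^n}
\def\MM{\mathbb M^{n+1}}
\def\RR{\mathbb R}
\def\dom{\mathcal D}
\def\dH{d_{\mathbb H}}
\def\eps{\varepsilon}
\def\coom{\mathrm H^1(\Gamma,\RR^{n+1})}

\newtheorem{defi}{Def.}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{corollario}[teo]{Corollary}

\begin{document}

\title{Flat Spacetimes with Compact Hyperbolic Cauchy Surfaces\\
are Determined by their Singularity in the Past}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
We prove that a maximal future complete flat spacetime over a compact
hyperbolic $n$-manifold $M=\HH/\Gamma$ can be recovered from the translation
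lengths of $\Gamma$ on its \emph{singularity in the past}. This holds for every
$n\geq2$, with no assumption on the structure of the singularity.\par
These spacetimes were classified by Mess \cite{Mess} for $n=2$ and by Bonsante
\cite{Bon} in general. Each class $[\tau]\in\coom$ gives one of them, $Y_\tau$,
as the quotient of a convex domain $\dom_\tau$ of Minkowski space. Non-zero
classes occur in every dimension \cite{JM}. The singularity $\Sigma_\tau$ is a
subset of $\partial\dom_\tau$ with a natural path distance. Its marked length
spectrum is the limit of the spectra of the level surfaces of the cosmological
time as the time tends to $0$.\par
For $n=2$ nothing is lost in this limit. Indeed $\Sigma_\tau$ is the real tree
dual to a measured geodesic lamination of $M$ \cite{BG}, a measured lamination
is determined by its intersection numbers \cite{FLP}, and the lamination
determines $Y_\tau$ \cite{Mess}. For $n\geq3$ the lamination is replaced by a
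\emph{geodesic stratification} of $\HH$, and the singularity may contain flat
cells of dimension greater than one. Bonsante established a duality between the
two objects when the singularity is simplicial.\par
Since then the classification has been extended to all Cauchy-complete flat
spacetimes by Barbot \cite{Barbot}, and to affine deformations of convex cones
by Nie and Seppi \cite{NS} and by Ablondi \cite{Ablondi}. On the singularity
itself, the closest work to ours is that of Belraouti \cite{Bel}. He proved that
the completion of $\Sigma_\tau$ is a $\mathrm{CAT}(0)$ space, and that it is the
equivariant Gromov limit of the levels of any $\mathrm C^2$ Cauchy time with
convex levels. Bonsante, Meusburger and Schlenker \cite{BMS} studied a different
inverse problem, in which the datum is a light signal received from the
singularity; their reconstruction results concern $n=2$. To our knowledge, for
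$n\geq3$ it was not known whether the action of $\Gamma$ on the metric space
$\Sigma_\tau$ determines the spacetime, let alone whether its spectrum does.\par
Length spectrum rigidity is known for real trees \cite{CM}, for many
$\mathrm{CAT}(0)$ cube complexes with the $\ell^1$-distance \cite{BF} and for
certain metrics on Fuchsian buildings \cite{CL}. These theorems do not cover our
situation, where the action is not proper and no cell structure is available.
We shall make use of the lack of properness. Almost every point of $\HH$ is dual
to a single point $r$ of the singularity, and we construct elements of $\Gamma$
which force geodesics to pass as close as we like to $r$. This turns a coarse
comparison between two singularities into an exact one. The argument also
applies to an \emph{inequality} between two spectra: it shows that one domain is
then a Minkowski summand of the other.\par
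Some ingredients come from elsewhere. Support functions are used as in
\cite{BonFil,BarFil}. The passage from translation lengths to a comparison of
orbits up to an additive constant is a standard argument in coarse geometry (see
\cite{Furman,CR}). The compact sets $Q_\xi$ of section \ref{gates-sec} are
modelled on the map $\mathcal Q$ which Levitt and Lustig \cite{LL} defined for
real trees (see also \cite{CHL}).\\

The results are stated in section \ref{prelim-sec}. Sections \ref{geod-sec} and
\ref{gates-sec} study a single singularity, section \ref{comp-sec} compares two
of them, and section \ref{cont-sec} deals with the dependence on $\tau$. The
last section lists some questions that we leave open.

\section{Preliminaries and Statement of the Main Theorem}\label{prelim-sec}
We fix the notation, collect the facts from \cite{Bon} and \cite{Bel} that will
be used, and then state our theorems.

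\paragraph{Minkowski space.}
The space $\MM$, $n\geq2$, is $\RR^{n+1}$ with the form
$\E vw=-v_0w_0+v_1w_1+\dots+v_nw_n$. We write $v=(v_0,\bar v)$. Let
$J=\{v\,|\,v_0\geq|\bar v|\}$ be the closed future cone. We write $v\leq w$ when
$w-v\in J$, and a path in $\MM$ is \emph{non-decreasing} if it is so for this
order. Hyperbolic space is $\HH=\{x\in J\,|\,\E xx=-1\}$. It has distance $\dH$,
closed balls $B(x,\rho)$ and base point $o=(1,0,\dots,0)$. The points of
$\partial\HH$ are the null directions. Each $x\in\HH$ gives a Euclidean norm
$\|v\|_x^2=\E vv+2\E vx^2$, and we put $\|v\|=\|v\|_o$.

\paragraph{Invariant regular domains.}
Throughout, $\Gamma$ is a torsion-free cocompact discrete subgroup of
$\mathrm{SO}^+(n,1)$, and $R$ is a number such that
$\Gamma\cdot B(o,R)=\HH$. A cocycle $\tau\in Z^1(\Gamma,\RR^{n+1})$ gives an
affine action $\gamma_\tau p=\gamma p+\tau_\gamma$. A \emph{future complete
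regular domain} is a non-empty open convex set which is the intersection of the
futures of a family of null hyperplanes, not all parallel.

\begin{teo}[Bonsante \cite{Bon}]\label{bonsante}
For every cocycle $\tau$ there is exactly one invariant future complete regular
domain $\dom_\tau$. Its quotient $Y_\tau$ is the unique future complete maximal
globally hyperbolic flat spacetime with compact spacelike Cauchy surface and
with this holonomy. Moreover:
\begin{enumerate}
\item In any orthonormal affine coordinates $\partial\dom_\tau$ is the graph of
a convex $1$-Lipschitz function $f_\tau:\RR^n\to\RR$ which tends to $+\infty$ at
infinity. If $\tau_k\to\tau$ then $f_{\tau_k}\to f_\tau$ locally uniformly.
\item For $x\in\HH$ let $K_x$ be the compact convex set on which $\E\cdot x$
attains its maximum over $\overline\dom_\tau$. Every $p\in\dom_\tau$ can be
written as $p=r+T(p)x$, where $x\in\HH$, $r\in K_x$ and $T(p)>0$ is the
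cosmological time.
\item Each non-empty set $\mathcal F(r)=\{x\in\HH\,|\,r\in K_x\}$ is the convex
hull of its ideal points. That is, each $x\in\mathcal F(r)$ is a finite sum of
future null vectors whose directions are ideal points of $\mathcal F(r)$.
\end{enumerate}
\end{teo}
The closed convex sets $\mathcal F(r)$ are the \emph{pieces} of the geodesic
stratification. The \emph{support function} of $\dom_\tau$ is
$\varphi_\tau(v)=\sup_{p\in\dom_\tau}\E pv$, for $v\in J$. It is convex and
positively homogeneous, it is finite on $\mathrm{int}\,J$, and
\begin{equation}\label{equiv}
 \varphi_\tau(\gamma v)=\varphi_\tau(v)+\E{\tau_\gamma}{\gamma v}
 =\varphi_\tau(v)-\E{\tau_{\gamma^{-1}}}{v}.
\end{equation}
Its subdifferential at $x$, with respect to $\E\cdot\cdot$, is $K_x$. Hence for
almost every $x\in\HH$ the set $K_x$ is a single point, which we call
$r_\tau(x)$. We add a superscript $\tau$ to $K_x$ and $\mathcal F$ when needed.

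\paragraph{The singularity in the past.}
A Lipschitz path $c$ in the graph of a $1$-Lipschitz function has length
$\int\E{\dot c}{\dot c}^{1/2}$. Taking the infimum of lengths we get a
pseudo-distance on the graph. For $\partial\dom_\tau$ we denote it by $d_\tau$.
It is a distance on the \textbf{singularity in the past}
$\Sigma_\tau=\bigcup_{x\in\HH}K_x$. The \textbf{marked length spectrum} of the
singularity is
\[
 \ell_\tau(\gamma)=\inf_{r\in\Sigma_\tau}d_\tau(r,\gamma_\tau r),
 \qquad\gamma\in\Gamma .
\]
By \cite{Bon} it is the limit, as $a\to0$, of the length of a shortest loop
freely homotopic to $\gamma$ in the level surface $\{T=a\}$ of $Y_\tau$. The
uniqueness of $\dom_\tau$ shows that $\ell_\tau$ depends only on $[\tau]$, and
that $\ell_{t\tau}=t\ell_\tau$ for $t\geq0$.\par
The completion $X_\tau$ of $(\Sigma_\tau,d_\tau)$ is a $\mathrm{CAT}(0)$ space
\cite{Bel}. So $\gamma$ moves the midpoint of $[r,\gamma_\tau r]$ by at most
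$\frac12d_\tau(r,\gamma_\tau^2r)$. It follows that
$\ell_\tau(\gamma^2)=2\ell_\tau(\gamma)$, and then that
\begin{equation}\label{stable}
 \ell_\tau(\gamma)=\lim_{m\to\infty}\frac1m\,d_\tau(r,\gamma_\tau^mr)
 \qquad\textrm{for every }r\in\Sigma_\tau .
\end{equation}
This formula is our only use of the $\mathrm{CAT}(0)$ property.

\paragraph{Main results.}
Theorem \ref{bonsante} classifies the spacetimes by their holonomy. Our main
theorem says that the singularity is also a complete invariant.

\begin{teo}\label{main}
Let $n\geq2$ and $\tau,\sigma\in Z^1(\Gamma,\RR^{n+1})$. The following are
equivalent:
\begin{enumerate}
\item $\ell_\tau(\gamma)=\ell_\sigma(\gamma)$ for all $\gamma\in\Gamma$;
\item there is a $\Gamma$-equivariant isometry of $(\Sigma_\tau,d_\tau)$ onto
$(\Sigma_\sigma,d_\sigma)$;
\item $[\tau]=[\sigma]$, that is, $Y_\tau$ and $Y_\sigma$ are isometric as
marked spacetimes.
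\end{enumerate}
Every isometry as in 2 is the restriction of a translation of $\MM$ which takes
$\dom_\tau$ to $\dom_\sigma$. The map
\[
 \coom\ni[\tau]\mapsto\ell_\tau\in\RR^\Gamma
\]
is a homeomorphism onto a closed cone, for the product topology.
\end{teo}
It will be deduced from the following comparison theorem.

\begin{teo}\label{main2}
Let $\tau,\sigma\in Z^1(\Gamma,\RR^{n+1})$ and let $\Gamma_0$ be a non-trivial
normal subgroup of $\Gamma$. Let $E\subset\HH$ be the set of full measure where
both $r_\tau$ and $r_\sigma$ are defined. The following are equivalent:
\begin{enumerate}
\item $\ell_\tau\leq\ell_\sigma$ on $\Gamma_0$;
\item $d_\tau(r_\tau(x),r_\tau(y))\leq d_\sigma(r_\sigma(x),r_\sigma(y))$ for
all $x,y\in E$;
\item $\ell_\tau\leq\ell_\sigma$ on $\Gamma$.
\end{enumerate}
If they hold, then $\varphi_\sigma=\varphi_\tau+\varphi_{\sigma-\tau}$ on
$\mathrm{int}\,J$, that is,
\[
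 \dom_\sigma=\dom_\tau+\dom_{\sigma-\tau},
\]
and each piece of the stratification of $\sigma$ lies in a piece of the
stratification of $\tau$.
\end{teo}
Apply this with $\lambda\sigma$ in place of $\sigma$. We see that
$\ell_\tau\leq\lambda\ell_\sigma$ if and only if $r_\sigma(x)\mapsto r_\tau(x)$
is a well defined $\lambda$-Lipschitz map on $r_\sigma(E)$. This is analogous to
Thurston's equality between the maximal ratio of lengths and the best Lipschitz
constant for hyperbolic surfaces \cite{Thurston}.\par
For $n=2$ the tree does not remember the hyperbolic structure of $M$. In higher
dimension the linear holonomy need not be given.

\begin{corollario}
Let $n\geq3$, and let $Y$ and $Y'$ be spacetimes as in theorem \ref{bonsante},
over two compact hyperbolic $n$-manifolds. Every isomorphism
$\pi_1(Y)\to\pi_1(Y')$ which preserves the translation lengths on the
singularities in the past is induced by an isometry $Y\to Y'$.
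\end{corollario}
\Dim
By Mostow rigidity the isomorphism between the linear holonomy groups is the
conjugation by a linear isometry of $\MM$ which preserves $J$. After applying
this isometry we are in the situation of theorem \ref{main}.
\cvd

\section{Geodesics in the Boundary of $\dom_\tau$}\label{geod-sec}
In this section and in the next one we usually drop $\tau$ from the notation,
and we write $\gamma p$ for the action of $\Gamma$ on $\partial\dom$ and on $X$.
Our goal is proposition \ref{geodesic}. It says that a geodesic of
$\partial\dom$ from $K_x$ to $K_y$ has to cross a compact set attached to each
point of the hyperbolic segment $[x,y]$.\par
We begin with two properties of the support function. Both are essentially known
(compare \cite{Barbot,BonFil}).

\begin{lemma}\label{cones}
There is $\kappa>0$ such that for all $x\in\HH$ and $r\in K_x$
\[
 r+J\subset\overline\dom\subset r-\kappa x+J .
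\]
If $\tau_k\to\tau$ then $\varphi_{\tau_k}\to\varphi_\tau$ locally uniformly on
$\mathrm{int}\,J$, and a single $\kappa$ works for all the $\tau_k$.
\end{lemma}
\Dim
The first inclusion holds because $\dom$ is a future set. Given
$\gamma\in\Gamma$ put $m=\lceil\dH(o,\gamma o)\rceil$. Choose
$1=\gamma_0,\dots,\gamma_m=\gamma$ so that, for $j<m$, the point $\gamma_jo$ is
within $R$ of the point of $[o,\gamma o]$ at distance $j$ from $o$. The elements
$\alpha_j=\gamma_j^{-1}\gamma_{j+1}$ lie in a fixed finite set, we have
$\tau_\gamma=\sum_{j<m}\gamma_j\tau_{\alpha_j}$, and $\gamma_j$ has operator
norm at most $e^{j+R}$. Hence $\|\tau_\gamma\|\leq Ce^{\dH(o,\gamma o)}$.\par
The function $\varphi$ and its subgradients are bounded on $B(o,R)$. By
(\ref{equiv}) we get $|\varphi(y)|\leq C'y_0$ for all $y\in\HH$. For
$x\in B(o,R)$ we also have $y_0\leq-e^R\E xy$. So there is $\kappa>0$ such that
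$\varphi(y)-\E ry\leq-\kappa\E xy$ for $x\in B(o,R)$, $r\in K_x$ and $y\in\HH$.
This is the second inclusion for $x\in B(o,R)$. The general case follows by
equivariance.\par
For $|\zeta|<1$ we have $\varphi_\tau(1,\zeta)=\sup_w(\zeta\cdot w-f_\tau(w))$,
and the concave function in brackets tends to $-\infty$ at infinity. So the
convergence $f_{\tau_k}\to f_\tau$ gives $\varphi_{\tau_k}\to\varphi_\tau$
pointwise on $\mathrm{int}\,J$, and then locally uniformly by convexity. All the
constants above are therefore uniform in $k$.
\cvd

\begin{lemma}\label{maximal}
Let $\chi:\mathrm{int}\,J\to\RR$ be convex and positively homogeneous, and
suppose that it satisfies (\ref{equiv}). Then $\chi\leq\varphi$.
\end{lemma}
\Dim
The difference $\chi-\varphi$ is $\Gamma$-invariant, so it is bounded on $\HH$.
Thus $\chi(v)\leq\varphi(v)+C|\E vv|^{1/2}$. Let $z$ be a subgradient of $\chi$,
so that $\E z\cdot\leq\chi$. For a null vector $v\in J$ and small $t>0$
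\[
 \E z{v+to}\leq\varphi(v)+t\varphi(o)+O(\sqrt t\,).
\]
Hence $\E zv\leq\varphi(v)$. As $\dom$ is regular, $z\in\overline\dom$. Since
$\chi$ is the supremum of the functions $\E z\cdot$, the lemma follows.
\cvd

Next we record some elementary properties of the pseudo-distance.

\begin{lemma}\label{basic}
\begin{enumerate}
\item For $p,q\in\partial\dom$ we have $d(p,q)^2\leq\E{p-q}{p-q}$. In particular
$d(p,q)\leq\|p-q\|_x$ for every $x\in\HH$.
\item Given $z\in\partial\dom$ and $\eps>0$ there is $r\in\Sigma$ with
$r\leq z+\eps o$ and $d(r,z)\leq\eps$.
\item Let $f_k$ be $1$-Lipschitz functions which converge locally uniformly to
$f$, and let $d_k$ be the pseudo-distance on the graph of $f_k$. If points
$p_k,q_k$ of these graphs converge to $p,q$, then
$\limsup d_k(p_k,q_k)\leq d(p,q)$.
\end{enumerate}
\end{lemma}
\Dim
1. The vector $p-q$ is not timelike. If it is null, the segment $[p,q]$ lies in
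$\partial\dom$, because $\dom+J=\dom$. If it is spacelike, choose coordinates in
which it is horizontal, and lift the horizontal segment to $\partial\dom$.\par
2. For $t>0$ we have $z+to\in\dom$, so there is $r\in\Sigma$ such that $z+to-r$
is future timelike. Then $\E{z-r}{z-r}<t^2+2t(z_0-r_0)$, and $r_0$ is bounded
below. Take $t$ small and use 1.\par
3. Let $(f\circ w,w)$ be a Lipschitz path from $p$ to $q$. The derivatives of
$f_k\circ w$ converge weakly in $\mathrm L^2$ to that of $f\circ w$. The
functional $h\mapsto\int(|\dot w|^2-h^2)^{1/2}$ is concave and continuous on the
closed convex set $\{|h|\leq|\dot w|\}$, so it is weakly upper semicontinuous.
Thus the upper limit of the lengths of $(f_k\circ w,w)$ is at most the length of
the given path. Their endpoints can be joined to $p_k$ and $q_k$ by lifts of
horizontal segments, whose lengths tend to $0$.
\cvd

By 1 and 2 there is a natural map $\partial\dom\to X$ which preserves $d$ and is
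continuous for the Euclidean topology of $\partial\dom$. We use the same letter
for a point and for its image.\par
For $v\in J$ and $z\in\MM$ put
\[
 \delta_v(z)=\varphi(v)-\E zv .
\]
By lemma \ref{cones} this is finite. It is non-negative on $\overline\dom$,
subadditive and positively homogeneous in $v$, and non-decreasing in $z$.
Moreover $\delta_v(z+to)=\delta_v(z)+tv_0$. Set
\[
 b=21000\,\kappa,\qquad A_x=\{z\in\partial\dom\,|\,\delta_x(z)\leq b\}
 \quad(x\in\HH).
\]
Then $K_x\subset A_x$ and $\gamma A_x=A_{\gamma x}$. Lemma \ref{cones} gives
\begin{equation}\label{size}
 d(z,r)\leq\|z-r\|_x\leq2b+\kappa\qquad\textrm{for }z\in A_x,\ r\in K_x .
\end{equation}

\begin{prop}\label{geodesic}
Let $p\in K_x$ and $q\in K_y$ be distinct, and put $L=d(p,q)$. There is a path
$c:[0,L]\to\partial\dom$ from $p$ to $q$, with $d(c(s),c(t))=|s-t|$, which has
the following properties.
\begin{enumerate}
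\item $c(s)=p+\int_0^su$, where $u:[0,L]\to\MM$ is non-decreasing, $\E uu=1$ and
$\E{u(0)}x=\E{u(L)}y=0$.
\item The path $c$ meets $A_{x'}$ for every point $x'$ of the hyperbolic segment
$[x,y]$.
\end{enumerate}
\end{prop}
\Dim
Let $f_k$ be $1-1/k$ times a mollification of $f$ at scale $1/k$. Its graph
$S_k$ is a smooth, convex, complete spacelike hypersurface. We first choose
$p_k\in S_k$ converging to $p$, with future unit normals converging to $x$.
Write $x=x_0(1,\zeta)$, and let $\bar p_k$ be the minimum point of
$w\mapsto f_k(w)-\zeta\cdot w+|w-\bar p|^2$. Then $\bar p_k\to\bar p$ and
$\nabla f_k(\bar p_k)\to\zeta$, as required. Choose $q_k$ in the same way.\par
Let $c_k:[0,L_k]\to S_k$ be a minimizing unit speed geodesic from $p_k$ to
$q_k$. Let $u_k=\dot c_k$, and let $N_k$ be the future unit normal along $c_k$.
By convexity
\begin{equation}\label{supp}
 \E{c_k(s)-z}{N_k(s)}\geq0\qquad\textrm{for all }z\in S_k .
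\end{equation}
Hence the normal vector $\dot u_k$ is a non-negative multiple of $N_k$, and
$u_k$ is non-decreasing. The unit vectors $u_k(0)$ and $u_k(L_k)$ are bounded,
because they are orthogonal to vectors which converge to $x$ and $y$. So the
$u_k$ are uniformly bounded.\par
By lemma \ref{basic} we may suppose $L_k\to L'\leq L$, and $L'>0$ because
$p\neq q$. The functions $\E{u_k}v$, $v\in J$, are monotone. By Helly's theorem
we may suppose that $u_k(sL_k/L')$ converges for every $s\in[0,L']$. Call $u(s)$
the limit. Then $c(s)=p+\int_0^su$ is a unit speed path in $\partial\dom$ from
$p$ to $q$, of length $L'$. Thus $L'=L$, the path is minimizing, and 1 holds.\\

Let us prove 2. Choose orthonormal affine coordinates with the origin at a point
of $K_{x'}$ and with $x'=(1,0,\dots,0)$. By lemma \ref{cones} every
$z\in\partial\dom$ satisfies
\begin{equation}\label{sandwich}
 0\leq z_0\leq|\bar z|\leq z_0+\kappa,\qquad \delta_{x'}(z)=z_0 .
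\end{equation}
The points $x$ and $y$ are multiples of $(1,-\alpha e)$ and $(1,\beta e)$, where
$e\in\RR^n$ is a unit vector and $\alpha,\beta\in[0,1)$. Notice that
\begin{equation}\label{between}
 u(0)\leq v\leq u(L)\quad\Longrightarrow\quad\E vx\leq0\leq\E vy .
\end{equation}
Since $x'$ is a non-negative combination of $x$ and $y$, the time component of
$u(0)$ is non-positive and that of $u(L)$ is non-negative. So for large $k$ the
set where the time component of $u_k$ lies in $[-2,2]$ is a non-empty interval
$[s_k^-,s_k^+]$. Pass to a subsequence such that
\[
 s_k^\pm\to s_\pm,\qquad u_k(s_k^\pm)\to u_\pm=(\theta_\pm,\bar u_\pm),
\]
and such that the vectors $N_k(s_k^\pm)$, rescaled to have time component $1$,
converge to $n_\pm=(1,\nu_\pm)$. We have $|\nu_\pm|\leq1$ and
$\E{u_\pm}{n_\pm}=0$, and (\ref{between}) applies to $u_\pm$.\par
We claim that
\begin{equation}\label{timelike}
 |\nu_++\nu_-|\leq19/10 .
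\end{equation}
Either $s_k^+=L_k$ for infinitely many $k$, and then $\nu_+=\beta e$, or
$\theta_+=2$. In the second case $|\bar u_+|^2=5$, and $\bar u_+\cdot e\geq2$ by
(\ref{between}). So the component of $\bar u_+$ orthogonal to $e$ has norm at
most $1$. From $\bar u_+\cdot\nu_+=2$ we then get $\nu_+\cdot e\geq1/\sqrt5$. In
both cases $\nu_+\cdot e\geq|\nu_+|/\sqrt5$. Symmetrically
$\nu_-\cdot e\leq-|\nu_-|/\sqrt5$. Therefore
\[
 |\nu_++\nu_-|^2=2|\nu_+|^2+2|\nu_-|^2-|\nu_+-\nu_-|^2
 \leq\tfrac95\left(|\nu_+|^2+|\nu_-|^2\right)\leq\tfrac{18}5 ,
\]
which proves (\ref{timelike}).\par
Put $m=s_+-s_-$, and let $h$ be the time coordinate of $c(s_-)$. On $(s_-,s_+)$
the time component of $u$ lies in $[-2,2]$, so $\|u\|_{x'}\leq3$ there. Choose
$z_k\in S_k$ converging to the origin. Passing to the limit in (\ref{supp}) with
$z=z_k$ we get $\E{c(s_\pm)}{n_\pm}\geq0$. With (\ref{sandwich}) and
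(\ref{timelike}) this gives
\[
 0\leq\E{c(s_-)}{n_-+n_+}+\E{c(s_+)-c(s_-)}{n_+}
 \leq-2h+\tfrac{19}{10}(h+\kappa)+5m ,
\]
that is,
\begin{equation}\label{first}
 h\leq19\kappa+50m .
\end{equation}
Again by (\ref{supp}), the second derivative of $\E{c_k-z_k}{c_k-z_k}$ is at
least $2$. So if $G(s)=\E{c(s)}{c(s)}$, the function $G(s)-s^2$ is convex. By
(\ref{sandwich}) we have $0\leq G\leq2\kappa(h+2m)+\kappa^2$ on $[s_-,s_+]$.
Hence
\begin{equation}\label{second}
 \frac{m^2}2\leq G(s_-)+G(s_+)-2G\Big(\frac{s_-+s_+}2\Big)
 \leq4\kappa(h+2m)+2\kappa^2 .
\end{equation}
From (\ref{first}) and (\ref{second}) we obtain
$m^2\leq416\kappa m+156\kappa^2$. So $m\leq417\kappa$ and $h\leq b$, which means
$c(s_-)\in A_{x'}$.
\cvd

When $p=q$ we take for $c$ the constant path. It satisfies 2, because
$[x,y]\subset\mathcal F(p)$.

\begin{corollario}\label{local}
Let $p\in K_x$, $q\in K_y$ and $L=d(p,q)$.
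\begin{enumerate}
\item $\big|\,\|q-p\|_x-L\,\big|\leq\sqrt2\,L\sinh\dH(x,y)$.
\item There is $z\in\partial\dom$ with $d(p,z)\leq L$, $z\leq p+Lo$ and
$z\leq q+Lo$.
\end{enumerate}
\end{corollario}
\Dim
We may suppose $p\neq q$. We have $\|u(0)\|_x=1$ and $u(s)-u(0)\in J$. Since
$u(L)$ is a unit vector orthogonal to $y$,
\[
 -\E{u(s)-u(0)}x\leq-\E{u(L)}x\leq\sinh\dH(x,y).
\]
So $\|u(s)-u(0)\|_x\leq\sqrt2\sinh\dH(x,y)$, and 1 follows by integration.\par
For 2, choose $s_*\in[0,L]$ such that the time component of $u$ is non-positive
on $[0,s_*)$ and non-negative on $(s_*,L]$. A unit spacelike vector $v$ with
$v_0\geq0$ satisfies $v+o\in J$. Integrating $-u+o$ on the first interval and
$u+o$ on the second, we see that $z=c(s_*)$ works.
\cvd

For $\rho>0$ let $A(\rho)$ be the closure in $X$ of
$\bigcup_{x\in B(o,\rho)}A_x$. This union is bounded in $\MM$ by (\ref{size}),
so $A(\rho)$ is \emph{compact}. Proposition \ref{geodesic} and the triangle
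inequality give the following.

\begin{corollario}\label{bbt}
Let $r_*\in K_o$, $p\in K_x$ and $q\in K_y$. If $[x,y]$ meets
$B(\gamma o,\rho)$, then
\[
 d(p,q)\geq d(p,\gamma r_*)+d(\gamma r_*,q)-2\,\mathrm{diam}\,A(\rho).
\]
\end{corollario}
\cvd

\section{The Singularity and the Sphere at Infinity}\label{gates-sec}
We now attach a compact subset $Q_\xi$ of $X$ to each $\xi\in\partial\HH$. We
shall see that these sets encode the stratification, and that they can be
detected by the action of $\Gamma$. First we extend the notion of support plane
to the points of the completion.

\begin{defi}
For $z\in X$ let $\mathcal N(z)$ be the set of vectors $v\in J$ for which there
are $z_j\in\partial\dom$ and $v_j\in J$ such that $z_j\to z$ in $X$, $v_j\to v$
and $\delta_{v_j}(z_j)\to0$.
\end{defi}
By point 2 of lemma \ref{basic} the $z_j$ can always be taken in $\Sigma$.

\begin{lemma}\label{normal}
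The set $\mathcal N(z)$ is a convex cone. If it contains a point $x\in\HH$, then
$z\in K_x$.
\end{lemma}
\Dim
It is clearly a cone. Let $v,v'\in\mathcal N(z)$, with sequences $(z_j,v_j)$ and
$(z_j',v_j')$, where $z_j,z'_j\in\Sigma$. Then $L_j=d(z_j,z_j')\to0$. Corollary
\ref{local} gives points $z_j''\to z$ with $z_j''\leq z_j+L_jo$ and
$z_j''\leq z_j'+L_jo$. Thus
\[
 0\leq\delta_{v_j+v_j'}(z_j'')\leq
 \delta_{v_j}(z_j)+\delta_{v_j'}(z_j')+L_j\,(v_j+v_j')_0\to0,
\]
and $v+v'\in\mathcal N(z)$.\par
If $v_j\to x\in\HH$ we can rescale so that $v_j\in\HH$. Then $z_j\in A_{v_j}$
for large $j$, so $(z_j)$ is bounded in $\MM$. A Euclidean accumulation point
$r$ satisfies $\delta_x(r)=0$, that is $r\in K_x$. By lemma \ref{basic}, $r=z$
in $X$.
\cvd

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. For
$\xi\in\partial\HH$ let $x_j$ be the point of the ray $[o,\xi)$ at distance $j$
from $o$, and choose $\gamma_j\in\Gamma$ with $\dH(\gamma_jo,x_j)\leq R$. We make
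the same choices for all cocycles. Put $A=A(R+1)$.

\begin{defi}
The \textbf{gate} of $\xi$ is the (possibly empty) set
\[
 Q_\xi=\{z\in X\,|\,\lim\nolimits_\omega d(z,\gamma_jA)=0\}.
\]
\end{defi}

\begin{prop}\label{duality}
If $z\in Q_\xi$, the future null vectors with direction $\xi$ belong to
$\mathcal N(z)$. A point $r\in\Sigma$ lies in $Q_\xi$ if and only if $\xi$ is an
ideal point of $\mathcal F(r)$.
\end{prop}
\Dim
Let $z\in Q_\xi$. Along a subsequence there are $y_j\in B(\gamma_jo,R+1)$ and
$z_j\in A_{y_j}$ with $z_j\to z$. The vectors $v_j=y_j/(y_j)_0$ converge to a
null vector $v$ with direction $\xi$, and
$\delta_{v_j}(z_j)\leq b/(y_j)_0\to0$. So $v\in\mathcal N(z)$.\par
Let $r\in K_x$. If $r\in Q_\xi$, then $x+tv\in\mathcal N(r)$ for all $t\geq0$.
By lemma \ref{normal} the ray $[x,\xi)$ lies in $\mathcal F(r)$. Conversely, if
$\xi$ is an ideal point of $\mathcal F(r)$, then this ray lies in
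$\mathcal F(r)$. It is asymptotic to $[o,\xi)$, so it meets $B(\gamma_jo,R+1)$
for all large $j$. For these $j$ we have $r\in\gamma_jA$.
\cvd

\begin{lemma}\label{recurrence}
The gates are compact. Given two cocycles $\tau,\sigma$ and a point
$\xi\in\partial\HH$, there is a sequence $g_k\in\Gamma$ such that $g_ko\to\xi$,
and such that $g_kz\to z$ for every $z\in Q_\xi^\tau$ and for every
$z\in Q_\xi^\sigma$.
\end{lemma}
\Dim
The set $Q_\xi$ is closed, hence complete. As $A$ is compact,
$\iota(z)=\lim_\omega\gamma_j^{-1}z$ exists in $A$ for each $z\in Q_\xi$. The
map $\iota$ is an isometric embedding, so $Q_\xi$ is compact. Since the maps
$\gamma_j^{-1}$ are isometries, their convergence to $\iota$ along $\omega$ is
uniform on $Q_\xi$.\par
Thus for each $k$ there are infinitely many $j$ such that
$\sup_{Q_\xi}d(\gamma_j^{-1}z,\iota(z))<1/k$ for both cocycles. Take two such
indices $j<j'$ and put $g_k=\gamma_{j'}\gamma_j^{-1}$. On both gates
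$d(g_kz,z)=d(\gamma_j^{-1}z,\gamma_{j'}^{-1}z)<2/k$. If $j$ is fixed and $j'$ is
large, then $g_ko$ is as close to $\xi$ as we wish.
\cvd

The next formula is the reason for the name gate.

\begin{prop}\label{gate}
Suppose that $g_ko\to\xi$ and that $g_kz\to z$ for every $z\in Q_\xi$. Then for
all $p,q\in X$
\[
 \lim_{k\to\infty}d(p,g_kq)=\min_{z\in Q_\xi}\big(d(p,z)+d(z,q)\big),
\]
where the minimum is $+\infty$ if $Q_\xi$ is empty.
\end{prop}
\Dim
By density we may suppose $p\in K_x$ and $q\in K_y$. For $z\in Q_\xi$ we have
$d(p,g_kq)\leq d(p,z)+d(z,g_kz)+d(z,q)$, which bounds the upper limit. Now
suppose that $d(p,g_kq)\to\lambda<\infty$ along a subsequence. It is enough to
find $z\in Q_\xi$ with $d(p,z)+d(z,q)=\lambda$.\par
Let $c_k$ be the path of proposition \ref{geodesic} from $p$ to
$g_kq\in K_{g_ky}$. The segments $[x,g_ky]$ converge to the ray $[x,\xi)$. So
there is $j_0$ such that, for each $j\geq j_0$, they meet $B(\gamma_jo,R+1)$ for
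all large $k$. For such $j$ and $k$ there is $s_{jk}$ with
$c_k(s_{jk})\in\gamma_jA$. By a diagonal argument we may suppose that, for each
$j\geq j_0$, as $k\to\infty$
\[
 s_{jk}\to s_j\in[0,\lambda],\qquad c_k(s_{jk})\to z_j\in\gamma_jA .
\]
The paths $c_k$ are minimizing, so
\[
 d(z_i,z_j)=|s_i-s_j|,\qquad d(p,z_j)=s_j,\qquad
 \lim_{k}d(z_j,g_kq)=\lambda-s_j .
\]
Put $s=\lim_\omega s_j$. By the first identity and the completeness of $X$, the
limit $z=\lim_\omega z_j$ exists. It lies in $Q_\xi$, because
$z_j\in\gamma_jA$. Moreover $d(p,z)=s$ and $\lim_kd(z,g_kq)=\lambda-s$. Finally
$g_kz\to z$, so $d(z,q)=\lim_kd(g_kz,g_kq)=\lambda-s$.
\cvd

In particular the action on the metric space $\Sigma$ determines the
stratification.

\begin{corollario}\label{pieces}
If $\Psi:\Sigma_\tau\to\Sigma_\sigma$ is an equivariant isometry, then
$\mathcal F^\sigma(\Psi(r))=\mathcal F^\tau(r)$ for every $r\in\Sigma_\tau$.
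\end{corollario}
\Dim
Take $g_k$ as in lemma \ref{recurrence}. Proposition \ref{gate} with $p=q$ shows
that $Q_\xi=\{p\,|\,d(p,g_kp)\to0\}$ for both cocycles. So $r\in Q_\xi^\tau$ if
and only if $\Psi(r)\in Q_\xi^\sigma$. By proposition \ref{duality} the two
pieces have the same ideal points.
\cvd

\section{Comparison of Two Singularities}\label{comp-sec}
In this section we prove theorem \ref{main2} and the rigidity statements of
theorem \ref{main}. Objects without a prime refer to $\tau$, and objects with a
prime refer to $\sigma$.\par
In theorem \ref{main2} it is obvious that 3 implies 1. The set $E$ is invariant
and $r(\gamma x)=\gamma r(x)$, so 2 implies 3 by (\ref{stable}). From now on we
suppose that $\ell_\tau\leq\ell_\sigma$ on $\Gamma_0$. The proof has four
steps.\par
\emph{Step 1.} For all $p,q\in X$ and $p',q'\in X'$ the function
$\gamma\mapsto d(p,\gamma q)-d'(p',\gamma q')$ is bounded above on $\Gamma$.\par
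\emph{Step 2.} For every $x\in E$ the supremum of this function is at least
\[
 d(p,r(x))+d(r(x),q)-d'(p',r'(x))-d'(r'(x),q').
\]
\par\emph{Step 3.} $d(r(x),r(y))\leq d'(r'(x),r'(y))$ for all $x,y\in E$.\par
\emph{Step 4.} The function $\varphi'-\varphi$ is convex on
$\mathrm{int}\,J$.\\

\emph{Proof of step 1.} Fix $r_*\in K_o$ and $r_*'\in K'_o$, and put
$|\gamma|=d(r_*,\gamma r_*)$ and $|\gamma|'=d'(r'_*,\gamma r'_*)$. It is enough
to bound $|\gamma|-|\gamma|'$. Suppose that $|\gamma_k|-|\gamma_k|'\to+\infty$.
We may assume that $\gamma_ko\to\xi$ and $\gamma_k^{-1}o\to\eta$, with
$\xi,\eta\in\partial\HH$. The set of points at infinity fixed by $\Gamma_0$ is
finite and $\Gamma$-invariant, hence empty. Choose $\alpha,\beta\in\Gamma_0$
with $\alpha\eta\neq\eta$ and $\beta\xi\neq\xi$, and consider the elements
\[
 h_k=\gamma_k\alpha\gamma_k^{-1},\qquad g_k=h_k\beta
\]
of $\Gamma_0$. Below $C$ denotes various constants which are independent of $k$
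and $m$.\par
The segments $[\gamma_k^{-1}o,\alpha^{\pm1}\gamma_k^{-1}o]$ converge to complete
geodesics. So $[o,h_k^{\pm1}o]$ passes at bounded distance from $\gamma_ko$.
Hence $h_k^{\pm1}o\to\xi$, and corollary \ref{bbt} gives
$|h_k|\geq2|\gamma_k|-C$.\par
It follows that $g_ko\to\xi$ and $g_k^{-1}o\to\beta^{-1}\xi\neq\xi$. Thus the
axes of the $g_k$ converge to a geodesic and stay at bounded distance from $o$.
So $[o,g_k^mo]$ passes at bounded distance from $g_ko$, uniformly in $m\geq1$.
By corollary \ref{bbt}, $|g_k^m|\geq|g_k|+|g_k^{m-1}|-C$. By induction and
(\ref{stable}) we get $\ell_\tau(g_k)\geq|g_k|-C$. Therefore
\[
 2|\gamma_k|-C\leq\ell_\tau(g_k)\leq\ell_\sigma(g_k)\leq|g_k|'
 \leq2|\gamma_k|'+C ,
\]
which is a contradiction.\\

\emph{Proof of step 2.} Put $r=r(x)$ and $r'=r'(x)$. By theorem \ref{bonsante}
we can write $x=v_1+\dots+v_l$, where the $v_i$ are future null vectors whose
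directions $\xi_i$ are ideal points of $\mathcal F'(r')$. Extend the sequence
$(\xi_i)$ periodically. By proposition \ref{duality}, $r'\in Q'_{\xi_i}$ for
every $i$.\par
Let $(g^{(i)}_k)_k$ be the sequence which lemma \ref{recurrence} gives for
$\xi_i$. The distances $d'(p',g^{(i)}_kq')$ are bounded. By step 1 so are the
distances $d(p,g^{(i)}_kq)$. Hence $Q_{\xi_i}$ is not empty, by proposition
\ref{gate}.\par
For $m\geq1$ and $w\in X$ put
\[
 \lambda_m(w)=\min\big\{d(p,z_1)+d(z_1,z_2)+\dots+d(z_m,w)\ \big|\
 z_i\in Q_{\xi_i}\big\},
\]
and put $\lambda_0(w)=d(p,w)$. Define $\lambda'_m$ on $X'$ in the same way. The
convergence in proposition \ref{gate} is uniform when the first point varies in
a compact set, since the functions involved are $1$-Lipschitz. Therefore
\[
 \lim_{k\to\infty}\lambda_{i-1}\big(g^{(i)}_kw\big)=\lambda_i(w)
 \qquad\textrm{for all }w\in X\textrm{ and }i\geq1,
\]
and the same holds in $X'$. Given $m$ and $\eps>0$ we choose successively
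$k_m,k_{m-1},\dots,k_1$ large enough. The element
$h=g^{(1)}_{k_1}\cdots g^{(m)}_{k_m}$ then satisfies
\[
 |d(p,hq)-\lambda_m(q)|<\eps,\qquad|d'(p',hq')-\lambda'_m(q')|<\eps .
\]
Let $\Delta$ be the supremum in the statement of step 2. We have just seen that
$\lambda_m(q)-\lambda'_m(q')\leq\Delta$. Taking all the intermediate points in
$X'$ equal to $r'$, we obtain
\begin{equation}\label{chain}
 \lambda_m(q)\leq\Lambda:=\Delta+d'(p',r')+d'(r',q')
 \qquad\textrm{for every }m .
\end{equation}
By step 1, $\Lambda$ is finite.\par
Take $m=lN$, and cut a minimizing sequence $z_1,\dots,z_m$ for $\lambda_m(q)$
into $N$ consecutive blocks of $l$ points. One block has diameter at most
$\Lambda/N$. Its first point $w_N$ lies in $Q_{\xi_1}$ and is within $\Lambda/N$
of each of $Q_{\xi_1},\dots,Q_{\xi_l}$. By (\ref{chain}) it satisfies
$d(p,w_N)+d(w_N,q)\leq\Lambda$. Since the gates are compact, the sequence
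$(w_N)$ accumulates at a point $w\in Q_{\xi_1}\cap\dots\cap Q_{\xi_l}$.\par
By proposition \ref{duality} all the $v_i$ lie in $\mathcal N(w)$. By lemma
\ref{normal} so does their sum $x$, and $w\in K_x=\{r\}$. Thus
$d(p,r)+d(r,q)\leq\Lambda$, which is the required inequality.\\

\emph{Proof of step 3.} For $x,y\in E$ put
\[
 \Delta(x,y)=\sup_{\gamma\in\Gamma}
 \big(d(r(x),\gamma r(y))-d'(r'(x),\gamma r'(y))\big).
\]
This function is symmetric, and it is finite by step 1. Let $x,y,z\in E$ and
$\alpha,\beta\in\Gamma$. Apply step 2 at the point $y$, with
\[
 p=\alpha^{-1}r(x),\quad p'=\alpha^{-1}r'(x),\quad
 q=\beta r(z),\quad q'=\beta r'(z).
\]
The supremum in step 2 is then $\Delta(x,z)$. Taking the supremum of the lower
bound over $\alpha$ and $\beta$, we get
\[
 \Delta(x,z)\geq\Delta(x,y)+\Delta(y,z).
\]
For $x=y=z$ this gives $\Delta(x,x)\leq0$. For $z=x$ it then gives
$\Delta(x,y)\leq0$. The term $\gamma=1$ of the supremum is the inequality that
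we want.\\

\emph{Proof of step 4.} Fix $\eps>0$ and $x\in\HH$, and use orthonormal linear
coordinates in which $x=(1,0,\dots,0)$. On the ray through $y\in E$ the
Euclidean gradient $\nabla\varphi$ equals $r(y)$, up to the sign of the time
component. By step 3 and point 1 of corollary \ref{local}, there is an open
convex cone $U\subset\mathrm{int}\,J$ containing $x$ such that
\begin{equation}\label{gradients}
 \|\nabla\varphi(v)-\nabla\varphi(w)\|_x\leq
 (1+\eps)\,\|\nabla\varphi'(v)-\nabla\varphi'(w)\|_x
\end{equation}
for all $v,w\in U$ outside a set of measure zero.\par
The Hessian of a convex function is a measure with values in the positive
semidefinite matrices. Write the Hessians of $\varphi$ and $\varphi'$ as $P\mu$
and $P'\mu$, where $\mu$ is a positive Radon measure. We recall a standard fact
about a map $F$ of locally bounded variation: for a vector $e$ and a continuous
$\chi\geq0$ with compact support,
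\[
 \int\chi\,\mathrm d|\partial_eF|=\lim_{t\to0^+}\frac1t
 \int\chi(v)\,\|F(v+te)-F(v)\|_x\,\mathrm dv .
\]
(One inequality is the lower semicontinuity of total variation. The other holds
because the difference quotient is an average of translates of $\partial_eF$.)
So (\ref{gradients}) gives $\|Pe\|_x\leq(1+\eps)\|P'e\|_x$ at $\mu$-almost every
point of $U$, simultaneously for all rational $e$ and hence for all $e$.\par
At such a point $(1+\eps)P'-P$ is positive semidefinite. Otherwise there would
be $e\neq0$ and $\lambda>0$ with $Pe=(1+\eps)P'e+\lambda e$. As $P'\geq0$, this
would give $\|Pe\|_x>(1+\eps)\|P'e\|_x$. Hence $(1+\eps)\varphi'-\varphi$ is
convex on $U$. Convexity is a local property, so this function is convex on
$\mathrm{int}\,J$. Letting $\eps\to0$ completes step 4.\\

We can now finish the proof of theorem \ref{main2}. The convex function
$\varphi_\sigma-\varphi_\tau$ satisfies (\ref{equiv}) for the cocycle
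$\sigma-\tau$, and the convex function $\varphi_\tau+\varphi_{\sigma-\tau}$
satisfies it for $\sigma$. Lemma \ref{maximal}, applied twice, gives
$\varphi_\sigma=\varphi_\tau+\varphi_{\sigma-\tau}$ on $\mathrm{int}\,J$.
Support functions are continuous along segments of their domain, so the equality
extends to $J$. The open convex sets $\dom_\sigma$ and
$\dom_\tau+\dom_{\sigma-\tau}$ therefore coincide.\par
On the cone over a piece $\mathcal F^\sigma(r')$ the sum of the convex functions
$\varphi_\tau$ and $\varphi_{\sigma-\tau}$ is linear, so $\varphi_\tau$ is
linear there. Let $x$ be in the relative interior of the piece and let
$r\in K_x^\tau$. On this cone $\varphi_\tau-\E r\cdot$ is linear and
non-negative, and it vanishes at $x$. So it vanishes identically, that is
$\mathcal F^\sigma(r')\subset\mathcal F^\tau(r)$.
\cvd

\noindent\emph{Proof of the rigidity statements in theorem \ref{main}:} If
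$\sigma_\gamma-\tau_\gamma=v-\gamma v$ for all $\gamma$, then the translation by
$v$ conjugates the two actions and takes $\dom_\tau$ to $\dom_\sigma$. So 3
implies 2. Clearly 2 implies 1.\par
Suppose that 1 holds. By step 4 the function $\varphi_\sigma-\varphi_\tau$ is
both convex and concave. Being homogeneous, it equals $\E v\cdot$ for some
vector $v$. Then (\ref{equiv}) gives $\sigma_\gamma-\tau_\gamma=v-\gamma v$,
which is 3.\par
It remains to show that an equivariant isometry $\Psi$ of $\Sigma_\tau$ onto
itself is the identity. By corollary \ref{pieces} it preserves each $K_x$. So it
fixes all the points $r_\tau(y)$. By lemma \ref{basic} it also fixes their
Euclidean limits in $\Sigma_\tau$. The set $K_x$ is the closed convex hull of
the limits of $r_\tau(y)$ as $y\to x$ \cite[Theorem 25.6]{Rock}. By corollary
\ref{local} the distance $d_\tau$ is Euclidean on $K_x$, so $\Psi$ is affine on
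$K_x$. Thus $\Psi$ is the identity on each $K_x$.
\cvd

\section{Continuous Families of Singularities}\label{cont-sec}
We know now that $[\tau]\mapsto\ell_\tau$ is injective. To complete the proof of
theorem \ref{main} we show that it is continuous and proper.

\begin{prop}\label{continuity}
For every $\gamma\in\Gamma$ the function $\tau\mapsto\ell_\tau(\gamma)$ is
continuous.
\end{prop}
\Dim
Let $\tau_k\to\tau$ and $\gamma\neq1$, and take $x$ on the axis of $\gamma$.
Choose $r_k\in K_x^{\tau_k}$. It is enough to prove convergence along a
subsequence of each subsequence. So by lemma \ref{cones} we may suppose that
$r_k\to r\in K_x^\tau$, and that the same $\kappa$ works for $\tau$ and for all
the $\tau_k$. Put
\[
 a_k(m)=d_{\tau_k}(r_k,\gamma_{\tau_k}^mr_k),\qquad
 a(m)=d_\tau(r,\gamma_\tau^mr).
\]
By lemma \ref{basic}, $\limsup_ka_k(m)\leq a(m)$. Consider the paths of
proposition \ref{geodesic} which realize $a_k(m)$. Their velocities are
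non-decreasing unit vectors, with end values orthogonal to $x$ and $\gamma^mx$,
so they are uniformly bounded. As in the proof of that proposition, a
subsequence converges to a path in $\partial\dom_\tau$ from $r$ to
$\gamma_\tau^mr$ of length $\liminf_ka_k(m)$. Hence $a_k(m)\to a(m)$.\par
The point $\gamma^mx$ lies on $[x,\gamma^{m+m'}x]$. Put $C=2(2b+\kappa)$.
Proposition \ref{geodesic} and (\ref{size}) give
\[
 a_k(m)+a_k(m')-C\leq a_k(m+m')\leq a_k(m)+a_k(m') .
\]
By (\ref{stable}) we get $|a_k(m)-m\ell_{\tau_k}(\gamma)|\leq C$, and the same
holds for $\tau$. So
$\limsup_k|\ell_{\tau_k}(\gamma)-\ell_\tau(\gamma)|\leq2C/m$ for every $m$.
\cvd

\noindent\emph{End of the proof of theorem \ref{main}:} Fix a norm on the finite
dimensional space $\coom$. If $[\tau]\neq0$ then $\ell_\tau\neq0$, by
injectivity. By proposition \ref{continuity}, homogeneity and the compactness of
the unit sphere, there are a finite set $\Phi\subset\Gamma$ and $c>0$ such that
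\[
 \sum_{\gamma\in\Phi}\ell_\tau(\gamma)\geq c\,\|[\tau]\|
 \qquad\textrm{for every }\tau .
\]
So if $\ell_{\tau_k}$ converges in $\RR^\Gamma$, the classes $[\tau_k]$ have a
convergent subsequence. A continuous injection between metrizable spaces with
this property is a homeomorphism onto a closed set. The image is a cone by
homogeneity.
\cvd

\section{Conclusions}
In every dimension, and whether or not the singularity is simplicial, the
spectrum $\ell_\tau$ determines the singularity, the stratification and the
spacetime. We point out three things that are not proved here.\par
First, our theorem concerns the limit of the spectra of the level surfaces
$\{T=a\}$. We do not know whether, for $n\geq3$, the marked length spectrum of a
\emph{single} level surface determines $[\tau]$. The method of section
\ref{gates-sec} does not apply to it: the action of $\Gamma$ on the universal
cover of a level surface is proper, so there is no analogue of lemma
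\ref{recurrence}.\par
Second, we have not described the image of $[\tau]\mapsto\ell_\tau$. For $n=2$,
Skora's theorem \cite{Skora} identifies its non-zero elements with the spectra
of the minimal small actions on real trees. We know no intrinsic description of
the $\mathrm{CAT}(0)$ actions which occur for $n\geq3$.\par
Third, the duality obtained here uses the distance on the singularity and not a
transverse measure on the stratification. It does not decide whether every
$Y_\tau$ comes from a measured geodesic stratification in the sense of
\cite{Bon}.

\begin{thebibliography}{99}

\bibitem{Ablondi} A. Ablondi, \emph{Affine deformations of divisible convex
cones and affine spacetimes}, arXiv:2506.12172.

\bibitem{Barbot} T. Barbot, \emph{Globally hyperbolic flat space-times}, J.
Geom. Phys. 53 (2005), 123--165.

\bibitem{BarFil} T. Barbot, F. Fillastre, \emph{Quasi-Fuchsian co-Minkowski
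manifolds}, arXiv:1801.10429.

\bibitem{Bel} M. Belraouti, \emph{Asymptotic behavior of Cauchy hypersurfaces in
constant curvature space-times}, Geom. Dedicata 190 (2017); arXiv:1503.06343.

\bibitem{BG} R. Benedetti, E. Guadagnini, \emph{Cosmological time in
$(2+1)$-gravity}, Nuclear Phys. B 613 (2001), 330--352.

\bibitem{BF} J. Beyrer, E. Fioravanti, \emph{Cross ratios on CAT(0) cube
complexes and marked length-spectrum rigidity}, arXiv:1903.02447.

\bibitem{Bon} F. Bonsante, \emph{Flat spacetimes with compact hyperbolic Cauchy
surfaces}, J. Differential Geom. 69 (2005), 441--521; arXiv:math/0311019.

\bibitem{BonFil} F. Bonsante, F. Fillastre, \emph{The equivariant Minkowski
problem in Minkowski space}, Ann. Inst. Fourier 67 (2017), 1035--1113.

\bibitem{BMS} F. Bonsante, C. Meusburger, J.-M. Schlenker, \emph{Recovering the
geometry of a flat spacetime from background radiation}, Ann. Henri Poincar\'e
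15 (2014); arXiv:1302.6966.

\bibitem{CR} S. Cantrell, E. Reyes, \emph{Approximate marked length spectrum
rigidity in coarse geometry}, arXiv:2410.01965.

\bibitem{CL} D. Constantine, J.-F. Lafont, \emph{Marked length rigidity for
Fuchsian buildings}, arXiv:1503.01321.

\bibitem{CHL} T. Coulbois, A. Hilion, M. Lustig, \emph{$\RR$-trees and
laminations for free groups II: the dual lamination of an $\RR$-tree}, J. London
Math. Soc. 78 (2008), 737--754.

\bibitem{CM} M. Culler, J. Morgan, \emph{Group actions on $\RR$-trees}, Proc.
London Math. Soc. 55 (1987), 571--604.

\bibitem{FLP} A. Fathi, F. Laudenbach, V. Po\'enaru, \emph{Travaux de Thurston
sur les surfaces}, Ast\'erisque 66--67 (1979).

\bibitem{Furman} A. Furman, \emph{Coarse-geometric perspective on negatively
curved manifolds and groups}, in: Rigidity in Dynamics and Geometry, Springer,
2002, 149--166.

\bibitem{JM} D. Johnson, J. Millson, \emph{Deformation spaces associated to
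compact hyperbolic manifolds}, in: Discrete Groups in Geometry and Analysis,
Progr. Math. 67, Birkh\"auser, 1987, 48--106.

\bibitem{LL} G. Levitt, M. Lustig, \emph{Irreducible automorphisms of $F_n$ have
north--south dynamics on compactified outer space}, J. Inst. Math. Jussieu 2
(2003), 59--72.

\bibitem{Mess} G. Mess, \emph{Lorentz spacetimes of constant curvature}, Geom.
Dedicata 126 (2007), 3--45.

\bibitem{NS} X. Nie, A. Seppi, \emph{Affine deformations of quasi-divisible
convex cones}, arXiv:2009.12311.

\bibitem{Rock} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University
Press, 1970.

\bibitem{Skora} R. Skora, \emph{Splittings of surfaces}, J. Amer. Math. Soc. 9
(1996), 605--616.

\bibitem{Thurston} W. Thurston, \emph{Minimal stretch maps between hyperbolic
surfaces}, arXiv:math/9801039.

\end{thebibliography}

\end{document}
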